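\documentclass[pre,twocolumn]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\KK}{{\cal K}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Vortex knots of arbitrary type and infinite lifetime on
three-dimensional lattices of nonlinear oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite cubic arrays of identical oscillators, governed by a damped defocusing
discrete nonlinear Schr\"odinger equation, are studied analytically. For every
knot or link, positive nearest-neighbor couplings are constructed for which a
vortex of that type is an exact solution at all amplitudes and damping rates.
Small perturbations are proved never to cause a reconnection (at zero damping,
provided the nonlinearity is strong). With damping, tuning is necessary: almost
every array loses almost every knot. Without damping, all knots and links can
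live forever even in a spatially uniform array of weakly coupled layers.
\end{abstract}

\maketitle

\section{Introduction}

A knotted vortex in a one-component nonlinear wave field normally unties itself
by reconnections. On a uniform background this was seen in extensive simulations
of the Gross-Pitaevskii equation \cite{POB,KKI}. A suitable trap postpones the
decay of the simplest torus knots, in the best cases for hundreds of rotations
\cite{R18,TRK}. Ruban \cite{R19} proposed to replace the trap by space-dependent
couplings in an array of oscillators. In his simulations a trefoil survived for
tens of turnover periods under weak damping, and for more than a hundred without
damping. Electric networks and driven arrays were considered afterwards
\cite{Rel}. The knot lifetimes in these works are finite and were found
numerically.

Stable knots have been reported, also from simulations, in systems of other
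kinds, such as spinor condensates with non-Abelian vortices \cite{KNKN} and
nonlocally coupled self-sustained oscillators \cite{LD}. Rigorous constructions
give arbitrary knots in eigenfunctions of a linear Schr\"odinger operator
\cite{EHP}, and prescribed vortex evolutions of the Gross-Pitaevskii equation on
finite time intervals \cite{EP}. As far as we know, it has remained open whether
a knot in a passive nonlinear array can last forever. Here we prove that every
knot and link can.

We use the envelope equation of Ref.~\cite{R19},
\begin{equation}
i(\dot A_n+\delta A_n)=g|A_n|^2A_n+(LA)_n,
\label{A}
\end{equation}
where $g\ge0$, $\delta\ge0$, and
\begin{equation}
(LA)_n=\sum_m c_{nm}(A_n-A_m).
\end{equation}
The $N$ sites fill a rectangular block of the cubic lattice, with a free
boundary. Every nearest-neighbor bond $e=(n,m)$ has a coupling
$c_e=c_{nm}=c_{mn}>0$, and there are no other couplings. The word ``link'' is
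reserved for its topological meaning, and $\KK$ denotes any tame oriented knot
or link.

The main difficulty is the damping. It gradually switches off the nonlinearity,
which is why very high Q-factors were required in Ref.~\cite{R19}. For the same
reason, pinning a vortex at a local energy minimum, as can be done in the plane
with a variable coefficient \cite{CJM}, is not enough: the linear system that
remains has no such minima. We therefore construct a state that is stationary at
every strength of the nonlinearity, and control its perturbations through the
whole passage to the linear regime.

\section{General remarks and results}

Let $A_0$ be the initial root-mean-square amplitude. Following
Ref.~\cite{R19}, put $A_n=A_0\psi_n\exp(-\delta t-i\int G\,dt)$, where
$G(t)=G_0e^{-2\delta t}$ and $G_0=gA_0^2$. Then
\begin{equation}
i\dot\psi_n=(L\psi)_n+G(t)\rho_n\psi_n,\qquad \rho_n=|\psi_n|^2-1 .
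\label{psi}
\end{equation}
All norms and scalar products below are Euclidean. The motion takes place on the
sphere $\|\psi\|^2=N$, and the energy
\begin{equation}
H=\langle\psi,L\psi\rangle+\tfrac12G\|\rho\|^2
\end{equation}
does not increase, since $\dot H=\dot G\|\rho\|^2/2$.

Vortices are defined in the usual way. Suppose that no $\psi_n$ vanishes and no
two neighbors have opposite phases. Take the phase increment on each bond in
$(-\pi,\pi)$. Regard the sites as centers of cubic cells, so that each interior
edge of a cell is encircled by a plaquette of four bonds. This edge is a vortex
edge, oriented by the right-hand rule, if the four increments sum to $\pm2\pi$.
We say that $\psi$ \emph{carries} $\KK$ if its vortex edges form disjoint simple
closed polygons which together are of type $\KK$. A change of phases that keeps
all increments inside $(-\pi,\pi)$ does not move the vortices, because it cancels
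around each plaquette.

If $G$ varies, a nowhere vanishing field $u$ is stationary up to a common phase
only when $(Lu)_n/u_n$ and $|u_n|$ are both independent of $n$. So we have to
solve
\begin{equation}
Lu=\lambda u,\qquad u_n=e^{i\theta_n}.
\label{eig}
\end{equation}
Given such a $u$, write $\psi_n=e^{-i\lambda t}u_nz_n$ and measure the
perturbation by
\begin{equation}
V=\sum_{e=(n,m)}c_e\cos(\theta_m-\theta_n)|z_m-z_n|^2+\tfrac12G\|\rho\|^2 .
\label{V}
\end{equation}
For our arrays $V>0$ unless $\psi$ is a multiple of $u$; see Eq.~(\ref{gap}).

\medskip\noindent{\bf Theorem 1.}
\emph{For every $\KK$ there are a block and constants $r,C_0,G_*>0$ with the
following property. For each small enough $\ep>0$ there are positive couplings
and a field $u$ that carries $\KK$ and solves Eq.~(\ref{eig}) with
$\lambda=2-\sqrt2$. Thus $e^{-i\lambda t}u$ solves Eq.~(\ref{psi}) for all $G_0$
and $\delta$. Another solution has the same vortex lines as $u$ for all $t\ge0$
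if either $\delta=0$, $G_0\ge G_*$ and $\sqrt{V(0)}\le r$, or $\delta>0$, $G_0$
is arbitrary and}
\begin{equation}
\sqrt{V(0)}\le r\min(1,\delta)\,e^{-C_0\mu},\qquad
\mu=\frac{\sqrt\ep\,|\ln\ep|}{\delta}.
\label{basin}
\end{equation}
\medskip

The parameter $\ep$ sets the contrast of the couplings. The turnover time will be
$4\sqrt2+O(\ep)$, so $\delta$ measures the damping per turnover, as in
Ref.~\cite{R19}. One array serves for all $\delta$. For
$\sqrt\ep|\ln\ep|\le\delta\le1$ the allowed perturbation is simply proportional
to $\delta$.

The next two results show when tuning is needed.

\medskip\noindent{\bf Theorem 2.}
\emph{On any block, almost all couplings have the following property. For every
$\delta>0$ and $G_0\ge0$, almost every solution has no vortices at all at some
arbitrarily late times.}

\medskip\noindent{\bf Theorem 3.}
\emph{For any finite list of knots and links there is a block with the following
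property. Let all horizontal couplings equal $1$ and all vertical couplings equal
a small enough $\ep>0$. If $\delta=0$ and $G_0$ is large enough (depending on
$\ep$), each $\KK$ in the list is carried forever by all solutions starting in
some open set, which contains a stationary state.}
\medskip

Theorem 2 is quickly proved. Let $\lambda_1,\dots,\lambda_{N-1}$ be the nonzero
eigenvalues of $L$. For an integer vector $k\ne0$, the product of the sums
$\sum_ik_i\lambda_{\pi(i)}$ over all permutations $\pi$ is symmetric in the
eigenvalues, and hence is a polynomial in the couplings. To see that it is not
identically zero, put couplings $s,s^2,\dots,s^{N-1}$ on a spanning tree and zero
elsewhere. The increments on the tree are coordinates on the fields of zero mean.
By the minimax principle the eigenvalues are then within constant factors of
$s,s^2,\dots,s^{N-1}$, so none of the sums vanishes for small $s$. Hence the
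$\lambda_i$ are rationally independent for almost all couplings.

The field $e^{iLt}\psi$ obeys an equation whose right-hand side has size and
Lipschitz constant $O(G)$. As $\int_0^\infty G\,dt<\infty$, this field has a
limit $\psi_\infty$. By Gronwall's inequality, the map
$\psi(0)\mapsto\psi_\infty$ is bi-Lipschitz on the sphere. So for almost all
initial data $\psi_\infty=b_0+\sum b_iv_i$ has mean $b_0\ne0$; here $v_i$ are
real eigenvectors of $L$. By Kronecker's theorem there are arbitrarily late times
when all the numbers $e^{-i\lambda_it}b_i/b_0$ are as close as we wish to the
imaginary axis. Then $\re(\psi_n/b_0)>0$ at every site, and there are no
vortices.

\section{Discrete system with tuned couplings}

To prove Theorem 1, we split the block into eight interpenetrating groups of
sites, which behave as a ring of eight oscillators with a circulating current.

\subsection{Phase pattern}

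We claim that the sites of some block with even sides can be given colors $j(n)$,
integers modulo $8$, so that:

(a) Colors of neighbors differ by at most $3$, and $\exp(i\pi j/4)$ carries
$\KK$.

(b) The sites of color $j$ form two disjoint connected sets $P_j$ and $Q_j$, of
$N/16$ sites each, joined by at least one bond.

(c) There is a set ${\cal M}$ of bonds, called dimers, which covers each site
exactly once. Every dimer joins some $P_j$ to $Q_{j+1}$.

\emph{Four colors.} The link $\KK$ bounds a connected oriented surface $\Sigma$,
which can be drawn as a disk with bands \cite{BZ}. Replacing full twists of the
bands by curls, we arrange that $\Sigma$ is nowhere vertical and has its positive
side up. We also arrange that no band passes over or under the disk. Enlarge
$\Sigma$ slightly. Short vertical segments centered at its points are disjoint
and fill a collar.

Take a grid whose vertical step is much smaller than the thickness of the collar,
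and whose horizontal step is much smaller still. The horizontal grid divides the
surface into squares, which we group into $2\times2$ tiles. Give each square the
height $h$ of the center of its tile, rounded down to a whole number of vertical
steps. Heights of touching squares differ by at most $1$. Move $\partial\Sigma$
slightly, so that it consists of disjoint simple polygons running along the
center lines of the tiles. Then $h$ does not jump across $\partial\Sigma$, and it
jumps along $\partial\Sigma$ only on straight parts.

Let $\Sigma_1$ be $\Sigma$ together with all squares touching it, and obtain
$\Sigma_2$ from $\Sigma_1$ in the same way. The cell over a square between
heights $h+l$ and $h+l+1$ is said to have level $l$. Color the cells as follows:
\[
\begin{array}{c|ccc}
\mbox{level} & -2,-1 & 0,1 & 2,3\\ \hline
\mbox{over }\Sigma & 2&4&6\\
\mbox{over }\Sigma_1\setminus\Sigma & 0&6&6
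\end{array}
\]
All other cells of a block enclosing the collar get color $0$.

Neighbors differ by $0$ or $\pm2$, so a vortex edge must be surrounded by all
four colors. Over the interior of $\Sigma$ the colors lift to the integers
$0,2,4,6,8$, and there are no vortices. Outside $\Sigma$ only two colors occur.
Across $\partial\Sigma$ the pairs of colors, from below, are $(0,0)$, $(2,0)$,
$(4,6)$, $(6,6)$, $(0,0)$. The four cells around an edge over $\partial\Sigma$
form two such pairs, at equal or consecutive levels. Thus the vortex edges are
exactly those separating levels $-1$ and $0$ on the vertical wall over
$\partial\Sigma$. They form a staircase copy of $\partial\Sigma$, of type $\KK$.

Colors $2,4,6$ occupy connected sets, since their layers are two cells thick. For
color $0$, consider the region of levels $-4,\dots,5$ over $\Sigma_2$. Its cells
of color $0$ are connected, because its top and bottom layers are joined by the
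columns over $\Sigma_2\setminus\Sigma_1$. Any path from outside enters this
region at a cell of color $0$. Hence color $0$ is connected too.

\emph{Eight colors of equal volume.} Repeating a coordinate slice of the block
preserves the link type and the properties just checked. Choose a column through
the disk; it reads $0,2,4,6,0$ from below. By repeating slices, give it the cross
section $(R+2)\times(R+2)$ and runs of lengths $3k,4k,4k,4k,k$, with a fixed
large $k\ge3$. In the inner $R\times R$ shaft of the column, add $1$ to the color
in the top $2k$ slices of each of the first four runs.

Each color now has $2kR^2+O(R)$ cells, and the total is divisible by $8$. For
large $R$ we make the eight numbers equal by transferring $O(R)$ cells between
colors $j$ and $j+1$, for $j=0,\dots,6$. These cells are taken in the shaft, from
the slice next to the corresponding interface.

Throughout the column the colors lift to $0,\dots,8$ with steps at most $2$, so
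no vortices appear. Every cell of the shaft is joined vertically, within its
color, to an intact slice. For even colors this slice touches the wall of the
column, which has kept the old colors and through which old paths can be
rerouted. So all eight colors are connected. Also, for each $j$, some cell of
color $j$ lies directly above one of color $j-1$.

\emph{Dimers.} Divide each cell into $2\times2\times2$ sites, labeled by binary
coordinates $xyz$, and split them into two paths,
\begin{align*}
P&=(000,100,101,111),\\
Q&=(001,011,010,110).
\end{align*}
In a cell of color $j$, assign $P$ to $P_j$ and $Q$ to $Q_{j+1}$. The dimers are
$000$--$010$, $100$--$110$, $101$--$001$ and $111$--$011$, which gives (c).

Each path has a bond in each direction, so its copies in adjacent cells touch.
Site $001$ of a cell touches site $000$ of the cell above. This gives (b).
Finally, colors were changed by $0$ or $1$, so their steps are at most $3$ and
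the vortices have not moved. This gives (a).

\subsection{Choice of couplings}

The block is now fixed. Positive constants $a,C$ and those in $O(\cdot)$ depend
only on this colored block, and may change from line to line.

Put $c_e=\lambda p_e/(1-\cos\theta_e)$, where $\theta_e$ is the phase increment
on the bond $e$. The real and imaginary parts of Eq.~(\ref{eig}) become
\begin{equation}
\sum_mp_{nm}=1,\qquad \sum_mp_{nm}\cot\frac{\theta_m-\theta_n}{2}=0 .
\label{two}
\end{equation}
The first condition does not contain the phases. The second says that $\theta$ is
a critical point of
\begin{equation}
\Phi=\sum_ep_e\,\ell(\theta_e),\qquad \ell(x)=\ln\sin(x/2).
\end{equation}
On $(0,2\pi)$ we have $\ell\le0$ and $\ell''\le-1/4$. So we prescribe the weights
$p_e$ and find the phases by maximization. This is a circle-valued version of the
method of Abrams and Kenyon for harmonic functions with prescribed bond energies
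\cite{AK}. Real eigenvectors of constant modulus were used to obtain nonlinear
modes of networks in Ref.~\cite{CKKP}.

In a block with even sides every bond belongs to some dimer covering: start with
parallel dimers perpendicular to the bond, and turn two of them on a plaquette.
Averaging over all coverings gives weights $q_e>0$ that sum to $1$ at each site.
We take
\begin{equation}
p_e=(1-\ep)1_{\cal M}(e)+\ep q_e,\qquad \ep\le1/2 .
\end{equation}

Next we orient the bonds. A bond between different colors is oriented so that the
color grows by $1$, $2$ or $3$, and we let $\theta^0_e=\pi/4$, $\pi/2$ or
$3\pi/4$ accordingly. On an inner bond, one within a color, let $\theta^0_e=0$.

For each $j$, join spanning trees of $Q_j$ and $P_j$ by one bond. Send a unit
current along every dimer and close these currents through the eight trees. All
sites of $Q_j$ receive current and all sites of $P_j$ emit it. So every tree bond
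carries a current $I_e\ge1$, and we orient the bond along it. Number the sites of
each color so that the numbers grow along the oriented tree, and orient all inner
bonds toward larger numbers.

Write $\theta_n=\pi j(n)/4+\phi_n$ with $\sum\phi_n=0$, and
$\theta_e=\theta^0_e+\phi_e$. The conditions $0<\theta_e<2\pi$ define a bounded
convex open set. It is not empty, since it contains a small multiple of the
numbering, with the mean removed. At its boundary $\Phi\to-\infty$. Thus $\Phi$
has an interior maximum, which solves Eq.~(\ref{eig}) exactly, with all $c_e>0$.

It remains to locate the maximum. There
$\sum_ep_e\ell'(\theta_e)\phi_e=0$. On every bond
$\ell'(\theta_e)\phi_e\le1$. For inner bonds this is the inequality
$(x/2)\cot(x/2)\le1$. For the others, concavity gives the bound
$\ell(\theta_e)-\ell(\theta_e^0)\le-\ln\sin(\pi/8)<1$. Since $\sum q_e=N/2$,
\begin{equation}
-\ep N\le\sum_{\cal M}\ell'(\theta_e)\phi_e
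\le\sum_{\cal M}\Big[\ell'\Big(\frac\pi4\Big)\phi_e-\frac{\phi_e^2}{4}\Big].
\end{equation}
The auxiliary current has no sources, so
$\sum_{\cal M}\phi_e=-\sum_{\rm trees}I_e\phi_e$. As $\ell'(\pi/4)>1$ and
$\phi_e>0$ on the trees, we obtain
\begin{equation}
\sum_{\rm trees}\phi_e+\frac14\sum_{\cal M}\phi_e^2\le\ep N .
\end{equation}
Hence $\phi$ varies by $O(\ep)$ within a color. The differences $\Delta_j$ of its
mean values on colors $j+1$ and $j$ are $O(\sqrt\ep)$.

Now sum the second of Eqs.~(\ref{two}) over color $j$. Inner bonds cancel, and
\[
\ell'(\pi/4+\Delta_j)-\ell'(\pi/4+\Delta_{j-1})=O(\ep).
\]
So $\Delta_j-\Delta_{j-1}=O(\ep)$. Since $\sum\Delta_j=0$, it follows that
$\phi=O(\ep)$. For small $\ep$ all $\theta_e$ lie in $(0,7\pi/8)$, and $u$
carries $\KK$. The couplings satisfy
\begin{equation}
\begin{array}{ll}
c_e\ge a/\ep&\mbox{on inner bonds},\\
c_e=2+O(\ep)&\mbox{on dimers},\\
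c_e=O(\ep)&\mbox{on the remaining bonds}.
\end{array}
\label{c}
\end{equation}

The currents $J_e=c_e\sin\theta_e$ are positive, have no sources, and are bounded
uniformly in $\ep$. To check the bound on an inner bond, take all sites of its
color numbered no higher than its tail. Inner bonds can only leave this set, and
the inflow through other bonds is $O(1)$.

The flux of $\|\psi\|^2$ through a dimer is $2J_e=2\sqrt2+O(\ep)$. With $N/16$
dimers between successive colors, the whole norm circulates once in the time
$4\sqrt2+O(\ep)$.

\subsection{Stability}

Using Eq.~(\ref{eig}), we rewrite Eq.~(\ref{psi}) as
\begin{equation}
i\dot z=(K-iD)z+G\rho z .
\label{z}
\end{equation}
Here $K$ is the operator $L$ with couplings $c_e\cos\theta_e$, and
$D_{nm}=c_{nm}\sin(\theta_m-\theta_n)$ is real, antisymmetric and $O(1)$. Both
annihilate constants. Write $z=\zeta+y$, where $\zeta$ is the mean of $z$. Then
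$|\zeta|^2=1-\|y\|^2/N$ and $V=\langle y,Ky\rangle+G\|\rho\|^2/2$.

If $\|y\|\le1/10$, every $z_n/\zeta$ has a phase below $\pi/16$ in modulus, and
the vortices are those of $u$. So it suffices to bound $\|y\|$. In estimates at a
given moment we may take $\zeta\ge0$ and write $y=\alpha+i\beta$, so that
\begin{equation}
\rho_n=\zeta^2-1+2\zeta\alpha_n+|y_n|^2 .
\label{rho}
\end{equation}

Let $\Pi$ be the orthogonal projector onto fields that are constant on each
color, and let $(Ts)_j=s_{j+1}$ on such fields. By (b), (c) and Eq.~(\ref{c}),
$\Pi K\Pi=K_0+O(\ep)$ and $\Pi D\Pi=D_0+O(\ep)$, where
\begin{equation}
K_0=\frac{2-T-T^{-1}}{\sqrt2}\,\Pi,\qquad D_0=\frac{T-T^{-1}}{\sqrt2}\,\Pi .
\end{equation}
These two operators commute. Split $y=s+f$, with $s=\Pi y$. We have
$\langle s,K_0s\rangle\ge(\sqrt2-1)\|s\|^2$. The inner bonds contribute at least
$a\|f\|^2/\ep$ to $\langle y,Ky\rangle$, since each color is connected. Their part
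of $K$ annihilates $s$, and the rest of $K$ is $O(1)$. Therefore, for small
$\ep$,
\begin{equation}
\langle y,Ky\rangle\ge a\big(\|s\|^2+\|f\|^2/\ep\big).
\label{gap}
\end{equation}
We use a different estimate in each of three ranges of $G$.

\emph{Strong nonlinearity.} The quantity
$E=H-\lambda N=V-i\langle y,Dy\rangle$ does not increase. Since $\alpha$ has zero
mean, Eq.~(\ref{rho}) gives $2\zeta\|\alpha\|\le\|\rho\|+\|y\|^2$. Thus for
$\|y\|\le1/10$,
\[
|\langle y,Dy\rangle|=2|\langle\alpha,D\beta\rangle|
\le C\big(G^{-1/2}+\|y\|\big)V .
\]
Choose $G_*\ge1$ so that $V/2\le E\le2V$ whenever $G\ge G_*$ and $\|y\|$ is below
a small constant. For small $V(0)$, Eq.~(\ref{gap}) prevents $\|y\|$ from
reaching that constant. Hence
\begin{equation}
V(t)\le4V(0)\quad\mbox{as long as } G(t)\ge G_* .
\label{s1}
\end{equation}
This proves the theorem for $\delta=0$.

\emph{Intermediate nonlinearity.} For smaller $G$ the energy need not have a
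minimum at $u$. As in the energy-momentum method, we remove the contribution of
the flow around the ring:
\begin{equation}
W=E+i\langle y,D_0y\rangle=\langle y,By\rangle+\tfrac12G\|\rho\|^2,
\end{equation}
where $B=K-i(D-D_0)$. By Eq.~(\ref{gap}),
\[
|W-V|\le C\big(\ep\|s\|^2+\|s\|\|f\|+\|f\|^2\big)\le C\sqrt\ep\,V .
\]
So $V/2\le W\le2V$ for all $G\ge0$. Equation (\ref{z}) reads
$\dot z=-i\,\partial W/\partial z^*-D_0y$, and $\dot G\le0$. Hence
\begin{equation}
\dot W\le-2\re\langle By,D_0s\rangle
-2G\sum_n\rho_n\re\big[z_n^*(D_0y)_n\big].
\end{equation}
In the first term only $\Pi B$ matters. We have $\Pi B=O(1)$,
$\Pi B\Pi=K_0+O(\ep)$, and $\re\langle K_0s,D_0s\rangle=0$, because $K_0D_0$ is
real and antisymmetric. This term is thus at most
$C(\ep\|s\|^2+\|s\|\|f\|)\le C\sqrt\ep\,W$.

In the second term the constant part of Eq.~(\ref{rho}) drops out, since
$\re\langle z,D_0z\rangle=0$. The part quadratic in $y$ is a multiple of
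$\langle\alpha,D_0\alpha\rangle=0$. What remains is $O(G\|y\|^3)$. Altogether,
\begin{equation}
\dot W\le C\big(\sqrt\ep+G\sqrt W\big)W .
\label{s2}
\end{equation}

\emph{Weak nonlinearity.} The operator $K-iD$ is Hermitian and annihilates
constants, so Eqs.~(\ref{z}) and (\ref{rho}) give
\begin{equation}
\frac{d}{dt}\|y\|^2=-2G\zeta\big\langle\beta,\,2\zeta\alpha+|y|^2\big\rangle
\le CG\|y\|^2 .
\label{s3}
\end{equation}

Now let $\delta>0$. Let $t_1$ and $t_2$ be the first times $t\ge0$ at which
$G\le G_*$ and $G\le\sqrt\ep$, respectively. By Eq.~(\ref{s1}),
$W(t_1)\le8V(0)$. We also have
\[
\sqrt\ep\,(t_2-t_1)\le C\mu,\qquad \delta\int_{t_1}^\infty G\,dt\le\frac{G_*}2 .
\]
So on $[t_1,t_2]$ Eq.~(\ref{s2}) yields $W\le Ce^{C\mu}V(0)$, as long as
$W\le\delta^2$. Under condition (\ref{basin}), with $r$ small and $C_0$ large,
this bound keeps $W$ strictly below $\delta^2$. It therefore holds up to $t_2$.

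Finally, $\int_{t_2}^\infty G\,dt\le\mu$, and Eq.~(\ref{s3}) gives
\begin{equation}
\|y(t)\|^2\le Ce^{C\mu}V(0)\quad\mbox{for all }t\ge0 .
\end{equation}
For suitable $r$ and $C_0$ the right-hand side is below $1/100$. Theorem 1 is
proved.

\section{Discrete system with uniform couplings}

We turn to Theorem 3. The knot will be a stack of planar vortices, like the
pancake vortices of a layered superconductor \cite{Clem}, each pinned by the
lattice itself \cite{LAT}. We first work with unit amplitudes and the energy
$\sum(1-\cos d\theta)$ of one layer, where $d$ denotes increments on bonds.

In this section $x,y$ are horizontal coordinates and $r=\sqrt{x^2+y^2}$. Sites
have half-integer coordinates, and plaquette centers have integer ones. For a
function $\Psi$ on the centers, let $d^*\Psi$ be its value on the right of a bond
minus its value on the left. This is a current without sources.

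\emph{One vortex.} Symmetric lattice vortices were constructed in
Refs.~\cite{PE,Br} by reduction to a sector. We use the same reduction, adding
the decay estimate that we need. Let $\vartheta$ be the polar angle, and let
$J^0=d^*\ln r$, with $\ln r$ replaced by $0$ at the origin. Taylor expansion
gives $J^0-\sin d\vartheta=O(r^{-3})$.

In the wedge $|y|\le x\le X$, minimize the energy over $|\Theta|\le\pi/4$, with
$\Theta=\vartheta$ on the boundary. The problem is strictly convex, so the
minimizer is unique and odd in $y$. If $\Theta=\pi/4$ at an interior site,
minimality forces the same value at its neighbors. This would continue down to
the lower diagonal, where $\Theta=-\pi/4$. Hence $|\Theta|<\pi/4$ inside, and
$\sin d\Theta$ has no sources there.

With $\chi=\Theta-\vartheta$ and a small $b>0$, it follows that
\begin{multline*}
\langle\sin d\Theta-\sin d\vartheta,\,d(x^{2b}\chi)\rangle\\
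=\langle J^0-\sin d\vartheta,\,d(x^{2b}\chi)\rangle .
\end{multline*}
On the bond next to the origin $\chi$ vanishes. On the others
$|d\vartheta|\le\pi/4$, so
$(\sin d\Theta-\sin d\vartheta)d\chi\ge a(d\chi)^2$. On each line $x={\rm const}$
we have $\sum\chi^2\le Cx^2\sum(d\chi)^2$, since $\chi$ vanishes at its ends.
Thus $S=\sum x^{2b}(d\chi)^2$ obeys $aS\le CbS+C\sqrt S$. For a fixed small $b$,
$S$ is bounded uniformly in $X$.

Let $X\to\infty$ along a subsequence. The inequality $|\Theta|<\pi/4$ persists,
by the same argument. Extend $\Theta$ to the plane by adding $\pi/2$ at each
quarter turn. At diagonal sites the currents cancel by symmetry. We obtain an
equilibrium with
\begin{equation}
\sum r^{2b}\big[(d\chi)^2+\chi^2/r^2+Y^2\big]<\infty,
\label{tail}
\end{equation}
where $Y=\sin d\Theta-J^0$ has no sources. On the four core bonds
$|d\Theta|=\pi/2$. On all others $|d\Theta|<\pi/2$, uniformly, because
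$d\Theta\to0$ at infinity.

\emph{One layer.} Take a square of large even side $\Lambda$, centered at the
origin. Choose a fixed number of integer points ${\bf a}_i$ with signs
$\sigma_i=\pm1$. Let their distances from each other and from the boundary exceed
a fixed fraction of $\Lambda$. The estimates below are uniform over such choices.

Let $\Psi=\sum\sigma_i\ln|{\bf r}-{\bf a}_i|+\Psi_1$ vanish on the boundary, with
$\Psi_1$ harmonic. By reflection, the derivatives of $\Psi_1$ of order $k\ge1$
are $O(\Lambda^{-k})$ up to the boundary. Its harmonic conjugate $\eta$, with
$\eta(0)=0$, satisfies $d\eta=d^*\Psi_1+O(\Lambda^{-3})$. For the trial phase
$\tilde\theta=\sum\sigma_i\Theta({\bf r}-{\bf a}_i)+\eta$,
\begin{equation}
\sin d\tilde\theta=d^*\Psi+\sum\sigma_iY({\bf r}-{\bf a}_i)+{\cal E}.
\end{equation}
Up to $O(\Lambda^{-3})$ per bond, ${\cal E}$ is bounded by products of increments
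of two different summands of $\tilde\theta$. On each bond, one factor of each
product is $O(\Lambda^{-b})$, by Eq.~(\ref{tail}). The increments of each summand
have norm $O(\sqrt{\ln\Lambda})$. So $\|{\cal E}\|=O(\Lambda^{-b/2})$.

Let $\phi$ have zero mean on the layer. Then $\langle d^*\Psi,d\phi\rangle=0$,
since $\Psi$ vanishes on the boundary. Extend $\phi$ by reflection and cut it off
on the scale $\Lambda$. By the Poincar\'e inequality this multiplies $\|d\phi\|$
by a bounded factor. As $Y$ has no sources, the sum of $Yd\phi$ over the layer is
minus the sum over its exterior, where Eq.~(\ref{tail}) applies. Hence
\begin{equation}
|\langle\sin d\tilde\theta,d\phi\rangle|\le C\Lambda^{-b/2}\|d\phi\| .
\label{res}
\end{equation}

Consider the energy of $\tilde\theta+\phi$ on a ball $\|d\phi\|\le\kappa$. The
weights $\cos(d\tilde\theta+d\phi)$ in its Hessian exceed a positive constant off
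the cores, and are $O(\kappa)+o(1)$ on them. An increment of a variation on a
core bond is a sum of three increments off the core. So for a small fixed
$\kappa$ the energy is strongly convex on the ball, uniformly in $\Lambda$.

By Eq.~(\ref{res}), its unique minimum is interior and has
$\|d\phi\|=O(\Lambda^{-b/2})$. The standard planar inequality
$\max|\phi|\le C\sqrt{\ln\Lambda}\,\|d\phi\|$ then shows that the layer has a
local minimum
\begin{equation}
\theta=\tilde\theta+o(1)\quad\mbox{at all sites}.
\label{layer}
\end{equation}
It is strict up to a constant phase.

\emph{The stack.} Every link is a plat \cite{BZ}: a braid whose ends lie on the
$x$ axis and are joined in adjacent pairs by segments, at the bottom and at the
top. Give a strand the sign $+1$ if it points up and $-1$ otherwise. Paired ends
have opposite signs. Place the braid within a distance $\nu\Lambda$ of the
central vertical line, with $\nu$ small and fixed.

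Represent the braid by a sequence of layers (\ref{layer}), moving at most one
vortex by one step from each layer to the next. Add a layer of zero phase at each
end. Since layers may be repeated, one block serves for the whole finite list.
For two adjacent layers, let $v_n$ be the phase differences between them, and put
$Z=\sum_ne^{iv_n}$.

When a vortex at ${\bf a}$ makes a step ${\bf e}$,
\[
v=\pm[\Theta({\bf r}-{\bf a}-{\bf e})-\Theta({\bf r}-{\bf a})]+o(1).
\]
The bracket is a bond increment of $\Theta$. So $|v|\le\pi/2+o(1)$ and
$Z=\Lambda^2(1+o(1))$. The circulation around the vertical plaquette over a bond
equals, up to sign, that of $d\Theta$ around the loop spanned by the shifted bond
and ${\bf e}$. It is nonzero only for the bond crossed by the vortex. Thus the
vortex lines follow the braid.

In an end layer of the braid all ${\bf a}_i$ lie on the $x$ axis. By uniqueness,
$\theta$ can be taken odd in $y$ and single-valued for $y>0$. On the row $y=1/2$
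it is within $\pi/4+o(1)$ of $\pm\pi$ along the pairing segments, and of $0$
elsewhere.

We claim that $|\theta|<\pi$. Suppose that its maximum over $y>0$ is at least
$\pi$. At such a site all terms of the equation
$\sum_m\sin(\theta_n-\theta_m)=0$ are nonnegative, including the term
$\sin2\theta_n$ if $y=1/2$. Then the maximum spreads to all of $y>0$, which is
impossible. The minimum is treated in the same way.

So the differences with the layer of zero phase are $\pm\theta$ themselves. A
vertical plaquette then has a circulation only over a bond that crosses the axis
with $|\theta|>\pi/2$. These plaquettes give exactly the pairing segments. Here
$Z$ is real by symmetry. It is positive for small $\nu$, because the total charge
is zero, so that $\theta$ is small at most sites by Eqs.~(\ref{tail}) and
(\ref{layer}).

\emph{Weak vertical bonds.} Fix a large $\Lambda$. For unit amplitudes
$H=U_0+\ep U_1$, where $U_0$ comes from horizontal bonds and $U_1$ from vertical
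ones. Shifting the phase of each layer by a constant gives an isolated torus of
local minima of $U_0$. On it $U_1$ has a unique minimum $\theta^*$, up to a common
phase, with relative shifts $-\arg Z$. These are $o(1)$ inside the braid and
exactly zero at its ends. So $\theta^*$ carries $\KK$.

Let ${\cal N}$ be a small closed ball around $\theta^*$, modulo the common phase,
in which all fields carry $\KK$. For small $\ep$, the minimum of $U_0+\ep U_1$ on
$\partial{\cal N}$ exceeds its value at $\theta^*$. Otherwise, letting $\ep\to0$,
we would find a point of the torus on $\partial{\cal N}$ with
$U_1\le U_1(\theta^*)$.

Fix $H_*$ strictly between these two values, and now allow arbitrary amplitudes.
The inequality $H<H_*$ implies $|\psi_n|=1+O(G^{-1/2})$. For large $G$ it
therefore excludes phases on $\partial{\cal N}$. The fields with $H<H_*$ and
phases in ${\cal N}$ thus form a nonempty open invariant set, all of whose points
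carry $\KK$. The minimum of $H$ on this set is attained and is a stationary
state. Theorem 3 is proved.

\section{Conclusion}

The finite, numerically observed lifetime of the trefoil in Ref.~\cite{R19} has
been replaced, within the same lattice equation, by a provably infinite lifetime
for every knot and link. The damping rate is unrestricted: the amplitude decays,
while the vortex lines stay in place for an open set of initial data. With
damping, such behavior requires exceptional couplings. Without damping, a uniform
layered array is enough.

Our knots are pinned, unlike the moving knots of Ref.~\cite{R19}, and our tuned
couplings are not samples of a slowly varying function. The block sizes and the
constants depend on the knot and have not been optimized. Nothing has been proved
here for the parabolic profile of Ref.~\cite{R19}, for its continuum limit, or
for the isotropic uniform lattice. These are natural cases to examine next.

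\end{document}
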